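\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A short proof of stability for the IPM equation]{A short proof of asymptotic stability for the incompressible porous media equation in a periodic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Park's theorem on the incompressible porous media equation in a periodic channel: a small $H^k$ perturbation of the linearly stratified density stays small, and the density converges to the vertical rearrangement of its initial value at the rate $t^{-k/2}$. We use a weighted energy introduced by S.~Li and Y.~Li in the whole plane. Our observation is that the remainder in the top-order equation is a horizontal derivative plus a term quadratic in the velocity, so that one use of the equation for the stream function controls it. The decay then follows from a single differential inequality. Park's theorem concerns integers $k\ge3$, and the proof given here covers every real $k>2$.
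\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\T\times(0,1)$. The incompressible porous media (IPM) equation describes a density $\rho$ carried by a velocity $u$ that obeys Darcy's law:
\begin{equation}\label{IPM}
\rho_t+u\cdot\nabla\rho=0,\qquad u=-\nabla p-(0,\rho),\qquad \nabla\cdot u=0\quad\text{in }\Omega,
\end{equation}
with $u_2=0$ on $\p\Omega$ and $\rho(0)=\rho_0$. Equivalently, the velocity is given by
\[
u=\nabla^\perp\Psi=(-\p_2\Psi,\p_1\Psi),\qquad -\Delta\Psi=\p_1\rho\ \text{ in }\Omega,\qquad \Psi=0\ \text{ on }\p\Omega .
\]
Every function of $x_2$ alone is a steady state. We study solutions near $\rho_s(x_2):=1-x_2$.

\subsection{Earlier work and the main theorem}
Elgindi \cite{Elg} proved asymptotic stability of the linear profile in $\mathbb R^2$ and $\T^2$ for very regular perturbations. In the channel, Castro, C\'ordoba and Lear \cite{CCL} obtained it in $H^k$ for $k\ge10$, and Jo and Kim \cite{JK} for integers $k\ge4$. Park \cite{Park} reached $k\ge3$ by an argument based on the potential energy. That argument was extended to general decreasing profiles by Bianchini, Jo, Park and Wang \cite{BJPW} on $\T\times\mathbb R$, for real $k>2$, and by Banihashemi, Mohammadkhani and Nguyen \cite{BMN} in the channel, for integers $k\ge3$. In the whole plane, the range $k>3$ is due to \cite{BCP,JK}. The range $k>2$ was reached independently by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LL}.

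The usual way to close the $H^k$ estimate is to show that $\|\nabla u_2\|_{L^\infty}$ is integrable in time. Li and Li found a weighted energy that makes this unnecessary, and their work is the closest in method to ours.

For a bounded measurable function $f$ on $\Omega$, define the potential energy
\[
E_P(f):=\int_\Omega f(x)\,x_2\,dx .
\]
The vertical rearrangement $f^*$ is the nonincreasing function of $x_2$ whose superlevel sets in $\Omega$ have the same areas as those of $f$. Let $\tO:=\T\times(\mathbb R/2\mathbb Z)$. We write $X^k$ for the space of functions on $\Omega$ whose odd extension in $x_2$ belongs to $H^k(\tO)$, and we give $X^k$ the norm of that extension.

\begin{theorem}\label{main}
Let $k>2$ be real. There are $\epsilon_0,C>0$, depending only on $k$, with the following property. If $\rho_0-\rho_s\in X^k$ and $\|\rho_0-\rho_s\|_{X^k}\le\epsilon\le\epsilon_0$, then \eqref{IPM} has a unique solution $\rho\in C([0,\infty);H^k(\Omega))$. For all $t>0$ it satisfies
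\begin{gather*}
\|\rho(t)-\rho_s\|_{X^k}\le C\epsilon,\\
E_P(\rho(t))-E_P(\rho_0^*)\le C\epsilon^2t^{-k},\qquad
\|\rho(t)-\rho_0^*\|_{L^2(\Omega)}\le C\epsilon\, t^{-k/2}.
\end{gather*}
\end{theorem}

\begin{remark}
If $k$ is an integer, the norms of $X^k$ and $H^k(\Omega)$ are equivalent on $X^k$. Also $H^k_0(\Omega)\subset X^k$, because the odd extension of a function in $C_c^\infty(\Omega)$ is smooth. Hence Theorem~\ref{main} contains \cite[Theorem~1.1]{Park} in full. We do not discuss the companion result of \cite{Park} on the Stokes transport system.
\end{remark}

\begin{remark}
Non-integer exponents in the channel are listed as an open question in \cite{BMN}, for a class of profiles that includes $\rho_s$. Theorem~\ref{main} answers it for $\rho_s$. Below $H^2$ there is an instability result of Kiselev and Yao \cite[Theorem~1.5]{KY}.
\end{remark}

\subsection{Outline of the proof}
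Put $\theta=\rho-\rho_s$, $N=\|\theta\|_{H^k}$ and $V=\|\Psi\|_{H^{k+1}}$. The linearized equation dissipates $V^2$, so an error of size $NV^2$ in the $H^k$ estimate is harmless. Horizontal derivatives of $\theta$ cause no trouble, since $\p_1\theta=-\Delta\Psi$. For the vertical derivative $q=|\p_2|^k\theta$ we show that
\begin{equation}\label{structure}
(\p_t+u\cdot\nabla)q+k\,\p_2u_2\,q=\p_1F+Q,
\end{equation}
where $F=|\p_2|^k\Psi+O(NV)$ in $H^1$ and $Q=O(V^2)$ in $L^2$. The weight $w=(-\p_2\rho)^{-2k}$ cancels the term $k\,\p_2u_2\,q$. We then test the equation for $\Psi$ against $wF$, which gives the dissipation and the bound on the error at the same time. The result is a Lyapunov functional equivalent to $N^2$, and it shows that $V^2$ is integrable in time. The decay follows afterwards from
\[
\frac{d}{dt}\Big(t^k\big(E_P(\rho(t))-E_P(\rho_0^*)\big)\Big)\le CV^2 .
\]

The following ideas come from earlier work. The weight, the cancellation it produces, and the Taylor expansion of the commutator in Lemma~\ref{comm} are in \cite[Section~2]{LL}. A related use of the transport equation to eliminate the vertical velocity occurs in non-resistive magnetohydrodynamics \cite{Zhang}. The boundary conditions behind $X^k$ are those of \cite{CCL}. The identification of the limit with $\rho_0^*$ goes back to \cite{DGL}, for the Stokes transport system. The potential energy, its expression through level curves, and the interpolation in Proposition~\ref{decay} are from \cite{Park}, where an integration by parts based on $u_2=\p_1\Psi$ is also used for the terms containing the horizontal mean of $\theta$.

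Our contribution is the form \eqref{structure} and the way it is used. In \cite{LL} the weight is expanded in a power series, and the resulting multilinear Fourier integrals are estimated by cases according to the largest frequencies. Here the weight is only differentiated once, by the chain rule. Compared with \cite{Park}, we need no second derivative of the potential energy, no lemmas on time averages, no second-order estimates for level curves, and no bootstrap coupling decay to regularity. No result from the papers above is used in the proof.

\subsection{Plan of the paper}
Section~\ref{prep} contains two elementary lemmas, and Section~\ref{stab} proves Theorem~\ref{main}. The appendix recalls the standard construction of local solutions.

\subsection{Notation}
We fix $k>2$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $k$. Norms and integrals are taken over $\tO$ unless a domain is shown, and $\|\cdot\|$ is the norm of $L^2(\tO)$. For $j=1,2$, let $L_j:=|\p_j|^k$ be the Fourier multiplier on $\tO$ with symbol $|\xi_j|^k$. We write $[L_j,f]g:=L_j(fg)-fL_jg$.

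\section{Preparation: commutators and vertical rearrangement}\label{prep}

\subsection{Two commutator bounds}
Define
\[
R(f,g):=[L_2,f]\p_2g-k\,\p_2f\,L_2g .
\]
When $L_2$ is replaced by $\p_2^k$ with $k$ an integer, $R(f,g)$ consists of the terms of the Leibniz formula for $\p_2^k(f\p_2g)$ that have at least two derivatives on $f$.

\begin{lemma}\label{comm}
For $j=1,2$ and $\ell=0,1$,
\[
\|[L_j,f]g\|\lesssim\|f\|_{H^k}\|g\|_{H^{k-1}},\qquad
\|R(f,g)\|_{H^\ell}\lesssim\|f\|_{H^{k+1}}\|g\|_{H^{k-1+\ell}} .
\]
\end{lemma}

\begin{proof}
By density, let $f$ and $g$ be trigonometric polynomials. Both expressions have the form
\[
\sum_{\xi,\eta}b(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{i(\xi+\eta)\cdot x}.
\]
Put $M=|\xi|+|\eta|$. If $|b|\lesssim|\xi|^m|\eta|^nM^{k-1}$, the $L^2$ norm of this sum is at most $C\|f\|_{H^{k-1+m}}\|g\|_{H^{k-1+n}}$. This follows from $M^{k-1}\lesssim|\xi|^{k-1}+|\eta|^{k-1}$, Young's convolution inequality, and the bound $\sum|\hat h|\lesssim\|h\|_{H^{k-1}}$, valid since $k-1>1$.

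For $[L_j,f]g$ we have $b=|\xi_j+\eta_j|^k-|\eta_j|^k$, so $|b|\le k|\xi|M^{k-1}$. For $R$ we have
\[
b=i\eta_2\big(|\xi_2+\eta_2|^k-|\eta_2|^k-k\,\xi_2\eta_2|\eta_2|^{k-2}\big),
\]
and Taylor's formula gives $|b|\lesssim|\xi|^2|\eta|M^{k-2}$. Thus $|b|\lesssim|\xi|^2M^{k-1}$, which bounds $R$, and $|\xi+\eta||b|\lesssim|\xi|^2|\eta|M^{k-1}$, which bounds $\nabla R$.
\end{proof}

\subsection{The potential energy of a monotone density}
The next lemma is a $C^1$ version of \cite[Proposition~2.5]{Park}.

\begin{lemma}\label{rearr}
Let $f\in C^1(\overline\Omega)$ satisfy $f=\rho_s$ on $\p\Omega$ and $\frac12\le-\p_2f\le2$. Then
\[
\tfrac1{16}\|f-f^*\|_{L^2(\Omega)}^2\le E_P(f)-E_P(f^*)\le\|\p_1f\|_{L^2(\Omega)}^2 .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$ define $\phi(x_1,s)$ by $f(x_1,\phi(x_1,s))=s$, and let $\bar\phi(s)$ be its mean in $x_1$. Then $\phi$ is $C^1$, with $\p_1\phi=-\p_1f/\p_2f$ and $\p_s\phi=1/\p_2f\in[-2,-\frac12]$. The set $\{f>s\}=\{x_2<\phi(x_1,s)\}$ has the same area as $\{x_2<\bar\phi(s)\}$. Hence $f^*$ is the inverse of $\bar\phi$, and it is $2$-Lipschitz.

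Let $\iint$ denote integration in $(x_1,s)\in\T\times[0,1]$. Writing $f=\int_0^11_{\{f>s\}}\,ds$, and likewise for $f^*$, we find
\[
E_P(f)-E_P(f^*)=\frac12\iint(\phi^2-\bar\phi^2)=\frac12\iint(\phi-\bar\phi)^2 .
\]
The substitution $x_2=\phi(x_1,s)$ gives
\[
\|f-f^*\|_{L^2(\Omega)}^2=\iint|f^*(\bar\phi)-f^*(\phi)|^2|\p_s\phi|\le8\iint(\phi-\bar\phi)^2 .
\]
By Wirtinger's inequality in $x_1$ and the same substitution,
\[
\iint(\phi-\bar\phi)^2\le\iint(\p_1\phi)^2=\int_\Omega\frac{(\p_1f)^2}{|\p_2f|}\,dx\le2\|\p_1f\|_{L^2(\Omega)}^2 .\qedhere
\]
\end{proof}

\section{Stability of the linear profile}\label{stab}

\subsection{Preliminaries}
We extend $\theta=\rho-\rho_s$ oddly in $x_2$ and solve on the torus $\tO$
\begin{equation}\label{pert}
D_t\theta=u_2,\qquad D_t:=\p_t+u\cdot\nabla,\qquad u=\nabla^\perp\Psi,\qquad-\Delta\Psi=\p_1\theta,
\end{equation}
where $\Psi$ has mean zero. If $\theta$ is odd in $x_2$, so are $\Psi$, $u_2$ and $u\cdot\nabla\theta$. These functions vanish at $x_2=0$ and $x_2=1$. Therefore an odd solution of \eqref{pert} gives a solution $\rho=\rho_s+\theta$ of \eqref{IPM} with $\rho=\rho_s$ on $\p\Omega$.

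\begin{lemma}\label{lwp}
There is $T_0=T_0(k)>0$ such that every odd $\theta_0$ with $\|\theta_0\|_{H^k}\le1$ is the initial value of an odd solution $\theta\in C([0,T_0];H^k)$ of \eqref{pert}.
\end{lemma}

For integer $k$ this is contained in \cite[Theorem~4.1]{CCL}. A proof for all $k>2$ is in Appendix~\ref{app}.

Let $\theta\in C([0,T];H^k)$ be an odd solution, and set
\[
N(t):=\|\theta(t)\|_{H^k},\qquad V(t):=\|\Psi(t)\|_{H^{k+1}} .
\]
Since $\theta$ and $\Psi$ have mean zero, Plancherel's theorem gives
\begin{equation}\label{norms}
N^2\sim\sum_{j=1}^2\|L_j\theta\|^2,\qquad V^2\sim\sum_{j=1}^2\|\nabla L_j\Psi\|^2,\qquad
\|u\|_{H^k}+\|\p_1\theta\|_{H^{k-1}}\lesssim V\lesssim N .
\end{equation}
Applying $L_j$ to the equation for $\theta$, we get
\begin{equation}\label{Lj}
D_tL_j\theta=\p_1L_j\Psi-[L_j,u]\cdot\nabla\theta .
\end{equation}
Applying $L_j$ to the equation for $\Psi$ and testing against $G\in H^1$, we get
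\begin{equation}\label{weak}
\int L_j\theta\,\p_1G\,dx=-\int\nabla L_j\Psi\cdot\nabla G\,dx .
\end{equation}

The energy identities below need no extra smoothness. Indeed, $u\in C([0,T];C^1)$ has an area-preserving $C^1$ flow $\Phi_t$. If $f,g\in L^\infty(0,T;L^2)$, $f$ is weakly continuous in time, and $D_tf=g$ in distributions, then
\begin{equation}\label{flow}
f(t)\circ\Phi_t=f(0)+\int_0^tg(\tau)\circ\Phi_\tau\,d\tau .
\end{equation}
This follows by testing against $\chi(t)\,\varphi\circ\Phi_t^{-1}$ with smooth $\chi$ and $\varphi$. By \eqref{Lj} and Lemma~\ref{comm}, the map $t\mapsto L_j\theta\circ\Phi_t$ is therefore $C^1$ with values in $L^2$. Likewise $t\mapsto\p_2\theta\circ\Phi_t$ is $C^1$ with values in $L^\infty$, by \eqref{a} below. We may thus differentiate integrals along the flow with the usual product and chain rules.

\subsection{The energy estimate}
Following \cite{LL}, put
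\[
a:=1-\p_2\theta,\qquad w:=a^{-2k},\qquad
\cH(t):=\int\Big((L_1\theta)^2+w\,(L_2\theta)^2\Big)\,dx .
\]

\begin{proposition}\label{energy}
There is $\delta=\delta(k)\in(0,1]$ such that, if $N\le\delta$ on $[0,T]$, then on this interval
\[
\tfrac12\le a\le2,\qquad \cH\sim N^2,\qquad \frac{d}{dt}\cH\le-cV^2 .
\]
\end{proposition}

\begin{proof}
The first two claims follow from $\|\p_2\theta\|_{L^\infty}\lesssim N$ and \eqref{norms}. We treat the two parts of $\cH$ separately.

\smallskip
\textbf{Horizontal derivatives.} We have $\|L_1\theta\|\lesssim\|\p_1\theta\|_{H^{k-1}}\lesssim V$, and Lemma~\ref{comm} gives $\|[L_1,u]\cdot\nabla\theta\|\lesssim NV$. Multiply \eqref{Lj} by $L_1\theta$ and use \eqref{weak} with $G=L_1\Psi$ to obtain
\begin{equation}\label{hor}
\frac12\frac{d}{dt}\|L_1\theta\|^2\le-\|\nabla L_1\Psi\|^2+CNV^2 .
\end{equation}

\smallskip
\textbf{Vertical derivatives.} Let $q=L_2\theta$. Since $u_2=\p_1\Psi$ and $\p_1$ obeys the product rule on $R$,
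\[
[L_2,u_2]\p_2\theta-k\,\p_2u_2\,q=R(\p_1\Psi,\theta)=\p_1R(\Psi,\theta)-R(\Psi,\p_1\theta).
\]
Thus \eqref{Lj} with $j=2$ reads
\begin{equation}\label{q}
D_tq+k\,\p_2u_2\,q=\p_1F+Q,
\end{equation}
where
\[
F:=L_2\Psi-R(\Psi,\theta),\qquad Q:=R(\Psi,\p_1\theta)-[L_2,u_1]\p_1\theta .
\]
Lemma~\ref{comm} and \eqref{norms} give
\begin{equation}\label{FQ}
\|F-L_2\Psi\|_{H^1}\lesssim NV,\qquad\|F\|_{H^1}\lesssim V,\qquad\|Q\|\lesssim V^2 .
\end{equation}
Differentiating \eqref{pert} once in $x_2$, we also have
\begin{equation}\label{a}
D_ta=-a\,\p_2u_2+\p_2u_1\,\p_1\theta,\qquad\text{so}\qquad
D_tw=2kw\big(\p_2u_2-a^{-1}\p_2u_1\,\p_1\theta\big).
\end{equation}
The terms with $\p_2u_2$ in \eqref{q} and \eqref{a} cancel in $D_t(wq^2)$, which leaves
\begin{equation}\label{wq}
\frac12\frac{d}{dt}\int wq^2\,dx=\int wq\,\p_1F\,dx+\int wq\,\big(Q-ka^{-1}q\,\p_2u_1\,\p_1\theta\big)\,dx .
\end{equation}
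The last integral is $O(NV^2)$, by \eqref{FQ} and $\|\p_2u_1\|_{L^\infty}+\|\p_1\theta\|_{L^\infty}\lesssim V$.

For the first integral, the chain rule gives $|w-1|\lesssim N$ and $|\p_jw|\lesssim|\p_j\p_2\theta|$. The space $H^{k-2}$ embeds in $L^p$ for some $p>2$, and $H^1$ embeds in $L^r$ for every $r<\infty$. By H\"older's inequality, $\|F\p_jw\|\lesssim\|F\|_{H^1}\|\p_j\theta\|_{H^{k-1}}$. In particular,
\[
\|F\p_1w\|\lesssim V^2,\qquad\|F\nabla w\|\lesssim NV .
\]
It follows that $wF\in H^1$, and that
\[
\nabla(wF)-\nabla L_2\Psi=(w-1)\nabla F+F\nabla w+\nabla(F-L_2\Psi)
\]
is $O(NV)$ in $L^2$. Now \eqref{weak} with $G=wF$ yields
\[
\int wq\,\p_1F\,dx=-\int\nabla L_2\Psi\cdot\nabla(wF)\,dx-\int qF\,\p_1w\,dx\le-\|\nabla L_2\Psi\|^2+CNV^2 .
\]

Adding \eqref{hor} and \eqref{wq} and using \eqref{norms}, we obtain $\cH'\le-(2c-CN)V^2$ for some $c>0$. It remains to take $\delta$ small.
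\end{proof}

\subsection{Decay of the potential energy}
Let $E(t):=E_P(\rho(t))-E_P(\rho_0^*)$.

\begin{proposition}\label{decay}
If $N\le\delta$ on $[0,T]$, then for $0<t\le T$,
\[
\tfrac1{16}\|\rho(t)-\rho_0^*\|_{L^2(\Omega)}^2\le E(t)\le Ct^{-k}\int_0^tV(\tau)^2\,d\tau .
\]
\end{proposition}

\begin{proof}
The flow preserves $\Omega$ and area, so $\rho(t)^*=\rho_0^*$. Since $-\p_2\rho=a\in[\frac12,2]$, Lemma~\ref{rearr} applies to $\rho(t)$ and gives the first inequality. Put $K:=\|\nabla\Psi\|_{L^2(\Omega)}^2=\frac12\|\nabla\Psi\|^2$. Integration by parts gives
\[
E'=\int_\Omega u_2\rho\,dx=-\int_\Omega\Psi\,\p_1\rho\,dx=-K .
\]
By Lemma~\ref{rearr} and H\"older's inequality for Fourier series,
\[
E\le\|\p_1\theta\|^2=\|\Delta\Psi\|^2\lesssim K^{1-1/k}V^{2/k} .
\]
Therefore, by Young's inequality,
\[
\frac{d}{dt}(t^kE)=kt^{k-1}E-t^kK\le C(t^kK)^{1-1/k}(V^2)^{1/k}-t^kK\le CV^2 .
\]
Integrating from $0$ to $t$ gives the second inequality.
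\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Start from the solution given by Lemma~\ref{lwp}. As long as $N\le\delta$, Proposition~\ref{energy} gives
\begin{equation}\label{global}
N(t)^2+\int_0^tV(\tau)^2\,d\tau\le C_0\epsilon^2,
\end{equation}
with $C_0=C_0(k)\ge1$. Choose $\epsilon_0$ so that $C_0\epsilon_0^2<\delta^2$. By continuity, $N$ never reaches $\delta$. Hence Lemma~\ref{lwp} can be applied repeatedly with the same time step, and we obtain a global solution satisfying \eqref{global}. This is the first estimate of the theorem. The other two follow from \eqref{global} and Proposition~\ref{decay}.

For uniqueness, let $\tilde\rho\in C([0,\infty);H^k(\Omega))$ be another solution with the same initial value, and let $\tilde u$ be its velocity. Darcy's law expresses $-u$ as an orthogonal projection of $(0,\rho)$, so $\|u-\tilde u\|_{L^2(\Omega)}\le\|\rho-\tilde\rho\|_{L^2(\Omega)}$. Consequently,
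\[
\frac12\frac{d}{dt}\|\rho-\tilde\rho\|_{L^2(\Omega)}^2=-\int_\Omega(\rho-\tilde\rho)\,(u-\tilde u)\cdot\nabla\rho\,dx\le\|\nabla\rho\|_{L^\infty(\Omega)}\|\rho-\tilde\rho\|_{L^2(\Omega)}^2,
\]
and Gr\"onwall's inequality gives $\tilde\rho=\rho$. \qed

\appendix
\section{Proof of Lemma~\ref{lwp}}\label{app}

We use the classical Galerkin scheme. Let $\Pi_n$ be the projection onto frequencies $|\xi|\le n$. In the space of odd trigonometric polynomials with these frequencies, solve
\[
\p_t\theta^n=\Pi_n(u_2^n-u^n\cdot\nabla\theta^n),\qquad\theta^n(0)=\Pi_n\theta_0,
\]
where $u^n$ is the velocity associated with $\theta^n$. By \eqref{norms}, \eqref{weak} and Lemma~\ref{comm}, the quantity $y=\|L_1\theta^n\|^2+\|L_2\theta^n\|^2$ satisfies $y'\le Cy^{3/2}$. So there is $T_0(k)>0$ such that, on $[0,T_0]$ and uniformly in $n$, $\theta^n$ is bounded in $H^k$ and $\p_t\theta^n$ is bounded in $H^{k-1}$.

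Fix $k'\in(2,k)$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T_0];H^{k'})$ to an odd solution $\theta$ of \eqref{pert}. This solution is bounded and weakly continuous in $H^k$, and $u\in C([0,T_0];C^1)$. By Lemma~\ref{comm}, the right-hand side of \eqref{Lj} belongs to $L^\infty(0,T_0;L^2)$. Formula \eqref{flow} then shows that $L_j\theta\circ\Phi_t$ is continuous in time with values in $L^2$. Composition with $\Phi_t^{-1}$ is a strongly continuous family of isometries of $L^2$, so $L_j\theta$ is continuous as well. Hence $\theta\in C([0,T_0];H^k)$. \qed

\end{document}
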